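# A short proof of Lin's theorem on the typical harmonic measure in critical Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition a critical Galton–Watson tree, with offspring law in the domain of attraction of an $\alpha$-stable law, to reach generation $n$. Lin proved that a uniform vertex of generation $n$ has harmonic measure $n^{-\lambda_\alpha+o(1)}$, where $\lambda_\alpha>1/(\alpha-1)$ depends only on $\alpha$. We give a short proof for all $\alpha\in(1,2]$. It uses no continuous tree, no ergodic theory and no decorrelation estimate. It also shows that the logarithm of the harmonic measure has fluctuations of order at most $\sqrt{\log n}$.

## 1. Introduction

Let $\rho$ be a probability measure on $\mathbb Z_+$ with mean one and $\rho(1)\neq1$. Assume that its generating function has the form
$$f(s)=s+(1-s)^\alpha L(1-s),\qquad 0\le s<1,\tag{1}$$
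where $\alpha\in(1,2]$ and $L$ is slowly varying at $0$. Let $T$ be a Galton–Watson tree with offspring law $\rho$. Write $T_n$ for its $n$-th generation, $Z_n=\#T_n$ and $q_n=P(Z_n>0)$.

Let $P_n$, with expectation $E_n$, be the law of $T$ conditioned on $Z_n>0$ and cut at generation $n$. Given this tree, let $\Omega_n$ be a uniform vertex of $T_n$. The *harmonic measure* $\mu_n$ is the law of the first vertex of $T_n$ hit by simple random walk started at the root.

**Theorem.** *There is a finite constant $\lambda_\alpha>\frac1{\alpha-1}$, depending only on $\alpha$, such that for every $\delta>0$,*
$$\lim_{n\to\infty}P_n\big(n^{-\lambda_\alpha-\delta}\le\mu_n(\Omega_n)\le n^{-\lambda_\alpha+\delta}\big)=1.\tag{2}$$
*More precisely, there are deterministic numbers $h_n=h_n(\rho)\sim\lambda_\alpha\log n$ such that*
$$\lim_{x\to\infty}\limsup_{n\to\infty}P_n\big(|\log\mu_n(\Omega_n)+h_n|>x\sqrt{\log n}\,\big)=0.\tag{3}$$

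### Previous work

Curien and Le Gall [4] found the mass of a vertex sampled from $\mu_n$ itself when $\rho$ has finite variance, and Lin [5] extended their result to (1). Statement (2) was proved by Lin, first for finite variance [6] and then in general [7, Theorem 1]. I know of no other proof.

In that proof, the constant is constructed and shown to exceed $1/(\alpha-1)$ on a continuous reduced tree. The discrete problem is moved to an infinite backward tree, where the logarithm of a hitting probability is written as a sum of dependent terms indexed by branch points. An $L^2$ law of large numbers for this sum is then derived from the scaling limit of reduced trees, a joint limit theorem for five variables, moment bounds and a decorrelation argument. Several of these steps rest on [5] or are adapted from [6].

### What is new

The contribution is a simpler proof of (2), together with the refinement (3). Two observations replace the machinery above.

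1. Along the ancestral line of a vertex $v$, the quantity $1/\mu_n(v)$ is computed by a *linear* recursion with nonnegative coefficients. This bounds the influence of each generation on $\log\mu_n(v)$. Concentration then follows from the Efron–Stein inequality, before anything is known about limiting resistances (Section 3).
2. Normalized resistances lie in $[0,1]$, and their recursion at the first branch point is asymptotically a contraction in $L^{\alpha/(\alpha-1)}$. Comparing two *discrete* trees, of different heights and offspring laws, proves convergence and universality at once (Section 4).

Section 5 computes the mean and proves the strict inequality, and Section 6 concludes. The separate results of [7] on the continuous model and on the function $\alpha\mapsto\lambda_\alpha$ are not treated here.

Several ideas are borrowed. Size-biasing comes from [9] and is used as in [6, 7]. Lemma 2(a) appears in [7], and Lemma 4 is a small part of the classical theory of reduced trees [13]. The contraction method goes back to Rösler [11], and [4, 5, 7] apply it to the limiting fixed-point equations. The strict inequality comes from an entropy comparison, as in [7] and earlier in [10]. Efron–Stein was applied to conductances of random trees in [1]. No result of [4–7] is assumed.

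## 2. Classical tools

Put
$$\kappa=\frac1{\alpha-1},\qquad a=\kappa+1=\frac{\alpha}{\alpha-1},\qquad W_n=q_nZ_n.$$
The letter $K$ denotes finite constants that depend only on $\rho$. Besides basic facts about weak convergence, we use the following results.

**Slack's theorem** [12, Lemma 2 and Theorem 1]. We have $nq_n^{\alpha-1}L(q_n)\to\kappa$. Under $P_n$, the variable $W_n$ converges in law to a variable $W$ with
$$\psi(s):=Ee^{-sW}=1-s(1+s^{\alpha-1})^{-\kappa}.$$
In particular $-\psi'(s)=(1+s^{\alpha-1})^{-a}$, so $EW=1$. Also $\psi(s)\sim\kappa s^{1-\alpha}$ as $s\to\infty$. Hence $W>0$ almost surely, but $W$ is not bounded below by a positive constant.

**Regular variation.** The function $g(x)=1-f'(1-x)$ is positive and nondecreasing on $(0,1]$, and $\int_0^xg=x^\alpha L(x)$. The monotone density theorem and Potter's bound [2, §1.7.3 and Theorem 1.5.6] give, with $\gamma=(\alpha-1)/2$,
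$$g(x)\sim\alpha x^{\alpha-1}L(x)\quad(x\downarrow0),\qquad g(yx)\le Ky^\gamma g(x)\quad(0<x,y\le1).\tag{4}$$
Since $q_{n+1}=1-f(1-q_n)=q_n-q_n^\alpha L(q_n)$, Slack's theorem gives $q_{n+1}/q_n=1-(\kappa+o(1))/n$ and $g(q_n)\sim a/n$. Therefore, if $n\to\infty$ and $m/n\to u\in(0,1)$, then
$$\frac{q_m}{q_n}\to u^{-\kappa},\qquad\prod_{j=m+1}^n\big(1-g(q_{j-1})\big)\to u^a.\tag{5}$$

**Electrical networks** [8, Chapter 2]. All edges have resistance one. In the unit current flow from a vertex to a set, the current in an edge is the expected net number of crossings by the random walk started at that vertex and stopped on that set. The Nash-Williams inequality says that if $\Pi_0,\dots,\Pi_k$ are disjoint sets of edges, each separating the vertex from the set, then the effective resistance is at least $\sum_i1/\#\Pi_i$.

**The Efron–Stein inequality** [3, Theorem 3.1]. Let $F$ be a square-integrable function of $n$ independent variables. For each $j$, let $F^{(j)}$ be any square-integrable function of the variables other than the $j$-th. Then $\operatorname{Var}F\le\sum_jE(F-F^{(j)})^2$.

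## 3. Concentration

### A linear recursion

Let $t$ be a finite tree of height $n$, and write $t[w]$ for the subtree of descendants of a vertex $w$. Attach one extra edge below the root. Define $R_n(t)$ by letting $(n+1)R_n(t)$ be the effective resistance between the free end of this edge and generation $n$. Then $0<R_n(t)\le1$.

Fix a vertex $v$ of generation $n$. Let $v=v_0,v_1,\dots,v_n$ be its ancestral line, so that $v_n$ is the root. For $1\le j\le n$, consider the children $w\ne v_{j-1}$ of $v_j$ whose subtrees reach generation $n$ of $t$. Let $J_j$ be their number, and put
$$B_j=\sum_w\frac1{R_{j-1}(t[w])}.$$
Thus $B_j/j$ is the conductance from $v_j$ to generation $n$ through these side branches. Define
$$V_0=0,\quad I_0=1,\qquad V_j=V_{j-1}+I_{j-1},\quad I_j=I_{j-1}+\frac{B_j}{j}V_j.\tag{6}$$
Let $H_n=\log I_n$, viewed as a function of $(B_1,\dots,B_n)$. Let $H_n^{(j)}$ be its value when $B_j$ is replaced by $0$.

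**Lemma 1.** *For $1\le j\le n$:*

*(a) $H_n=-\log\mu_n(v)$.*

*(b) $H_j-H_{j-1}=\log\big(1+B_jR_{j-1}(t[v_{j-1}])\big)$.*

*(c) $0\le H_n-H_n^{(j)}\le\log(1+B_j)$.*

*Proof.* Hold generation $n$ at potential $0$. Inject current at the root, with strength chosen so that exactly one unit arrives at $v$. The equations (6) are Ohm's and Kirchhoff's laws: $V_j$ is the potential at $v_j$, and $I_j$ is the total current from $v_j$ to its children.

The stopped walk crosses the edge into $v$ once if it ends at $v$, and never otherwise. So $\mu_n(v)$ is the fraction of the current that arrives at $v$, namely $1/I_n$. This proves (a).

The branch from $v_j$ through $v_{j-1}$ has resistance $jR_{j-1}(t[v_{j-1}])$ and carries current $I_{j-1}$. Hence $V_j=jR_{j-1}(t[v_{j-1}])I_{j-1}$, which gives (b).

Replacing $B_j$ by $0$ changes $(V_j,I_j)$ into $(V_j,I_{j-1})$, and $I_{j-1}\le I_j\le(1+B_j)I_{j-1}$ by (b). By (6), $I_n$ is a linear form in $(V_j,I_j)$ whose coefficients are nonnegative and depend only on $B_{j+1},\dots,B_n$. So the replacement divides $I_n$ by a factor between $1$ and $1+B_j$. This proves (c). ∎

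### Size-biasing

Since $EZ_n=1$, the formula
$$Q_n(A)=q_nE_n\sum_{v\in T_n}\mathbf 1_A(T,v)\tag{7}$$
defines a probability measure on trees of height $n$ with a marked vertex in generation $n$. Its tree marginal has density $W_n$ with respect to $P_n$.

The $Q_n$-mass of $(t,v)$ is $\prod_w\rho(k_w)$, where $w$ runs over the vertices of generations $0,\dots,n-1$ and $k_w$ is the number of children of $w$. Write $\rho(k)=k\rho(k)\cdot\frac1k$ at each of $v_1,\dots,v_n$. This shows that under $Q_n$ these vertices have independent offspring numbers with law $(k\rho(k))_k$, the marked line continues through a uniform child, and the other children start independent Galton–Watson trees. In particular:

- The marked subtree $(T[v_j],v)$ has law $Q_j$ and is independent of the side branches at $v_{j+1},\dots,v_n$.
- The pairs $(J_j,B_j)$ are independent, and their laws do not depend on $n$. We write plain $P$ and $E$ for them.

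From now on, $R_n$ and $\widehat R_n$ denote variables with the law of $R_n(T)$ under $P_n$ and under $Q_n$, respectively. The number of siblings of $v_{j-1}$ has generating function $f'$, and each sibling's subtree reaches generation $n$ with probability $q_{j-1}$. Hence
$$Es^{J_j}=1-g\big(q_{j-1}(1-s)\big).\tag{8}$$
Given $J_j$, the variable $B_j$ is a sum of $J_j$ independent copies of $1/R_{j-1}$.

**Lemma 2.**

*(a) $P(J_j>0)\sim a/j$. Conditioned on $J_j>0$, the variable $J_j$ converges in law to a finite variable $J\ge1$ with $Es^J=1-(1-s)^{\alpha-1}$.*

*(b) $E[1/R_n]\le K$ for all $n\ge0$.*

*(c) $E\log^2(1+B_j)\le K/j$ for all $j\ge1$.*

*Proof.* (a) By (8), $P(J_j>0)=g(q_{j-1})\sim a/j$. For $0\le s<1$, (8) and (4) give
$$E[1-s^{J_j}\mid J_j>0]=\frac{g(q_{j-1}(1-s))}{g(q_{j-1})}\to(1-s)^{\alpha-1}.$$

(b) Let $k=\lfloor n/2\rfloor$, and let $Y$ count the vertices of generation $k$ whose subtrees reach generation $n$. In each of the first $k+1$ layers of edges, counting the extra edge as a layer, at most $Y$ edges lead to generation $n$. The Nash-Williams inequality gives $(n+1)R_n(T)\ge(k+1)/Y$, so $1/R_n(T)\le2Y$. Finally $E_nY=q_{n-k}/q_n$, which is bounded by (5).

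(c) Let $x\ge1$ and $y=E[1-e^{-1/(xR_{j-1})}]$. Then $y\le\min(1,K/x)$ by (b). By (8) and (4),
$$(1-e^{-1})P(B_j\ge x)\le E[1-e^{-B_j/x}]=g(q_{j-1}y)\le\frac K{jx^\gamma}.$$
Since $B_j$ takes no value in $(0,1)$, integrating this tail bound gives (c). ∎

Let $h_n=EH_n$, the mean of $-\log\mu_n(v)$ under $Q_n$.

**Proposition 3.** *For $n\ge2$, $E(H_n-h_n)^2\le K\log n$.*

*Proof.* We have $0\le H_n^{(j)}\le H_n\le\sum_{i\le n}\log(1+B_i)$, so these variables are square-integrable. The Efron–Stein inequality, Lemma 1(c) and Lemma 2(c) give
$$\operatorname{Var}H_n\le\sum_{j=1}^nE\log^2(1+B_j)\le K\log n.\qquad∎$$

## 4. Convergence of the resistances

In a tree of height $n$, let $n-M_n$ be the generation of the last common ancestor of all vertices of generation $n$, and put $U_n=M_n/(n+1)$. If $M_n\ge1$, let $N_n\ge2$ be the number of children of this ancestor whose subtrees reach generation $n$. Let $X_1,\dots,X_{N_n}$ be the values of $R_{M_n-1}$ on these subtrees. The series and parallel laws give
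$$R_n(T)=1-U_n+U_n\Phi(X_1,\dots,X_{N_n}),\qquad\Phi(x)=\Big(\sum_i\frac1{x_i}\Big)^{-1}.\tag{9}$$
If $M_n=0$, then $R_n(T)=1$, and we set $N_n=1$.

Given $M_n=m\ge1$ and $N_n$, the $X_i$ are independent, by the branching property. Under $P_n$ they are all copies of $R_{m-1}$. Under $Q_n$ we list the marked subtree first. Then $X_1$ is a copy of $\widehat R_{m-1}$, and the others are copies of $R_{m-1}$.

**Lemma 4.** *Under $Q_n$, the pair $(U_n,N_n)$ converges in law to $(\widehat U,1+J)$, where $\widehat U^a$ is uniform on $[0,1]$. Under $P_n$, it converges in law to $(U,N)$, where $U$ is uniform on $[0,1]$, $N\ge2$ and $EN=a$. Both limits have independent coordinates, and their laws depend only on $\alpha$.*

*Proof.* Under $Q_n$, the variable $M_n$ is the largest $j\le n$ with $J_j>0$, or $0$ if there is none. So $Q_n(M_n\le m)$ is the product in (5). Given $M_n=m\ge1$, the variable $N_n-1$ has the law of $J_m$ given $J_m>0$. The claims for $Q_n$ now follow from (5) and Lemma 2(a).

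The event $\{M_n\le m\}$ says that exactly one vertex of generation $n-m$ has a subtree reaching generation $n$. Under $P_n$ and given this event, that subtree has law $P_m$. Since $E_mZ_m=1/q_m$, formula (7) gives
$$Q_n(M_n\le m)=\frac{q_n}{q_m}P_n(M_n\le m).$$
By (5), $P_n(U_n\le u)\to u^{-\kappa}u^a=u$. In the same way, for $m\ge1$,
$$Q_n(M_n=m,N_n=k)=\frac{kq_n}{q_{m-1}}P_n(M_n=m,N_n=k).$$
So $P_n(N_n=k\mid M_n=m)$ is proportional, as a function of $k$, to $k^{-1}P(J_m=k-1\mid J_m>0)$. Now $E[1/(1+J)]=\int_0^1Es^J\,ds=1/a$. Hence, as $m\to\infty$, this conditional law converges to the law $P(N=k)=ak^{-1}P(J=k-1)$, which has mean $a$. ∎

**Proposition 5.** *The variables $R_n$ and $\widehat R_n$ converge in law to variables $R$ and $\widehat R$ whose laws depend only on $\alpha$. Moreover $R>0$ almost surely.*

*Proof.* For variables with values in $[0,1]$, let $D(X,X')$ be the minimum of $E|X-X'|^a$ over all couplings of their laws. The Wasserstein distance $D^{1/a}$ is a complete metric for weak convergence on $[0,1]$.

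Let $\rho'$ be a second offspring law satisfying our assumptions with the same $\alpha$, and mark its variables with primes. Put
$$\Delta=\limsup_{n,n'\to\infty}D(R_n,R'_{n'}),\qquad\widehat\Delta=\limsup_{n,n'\to\infty}D(\widehat R_n,\widehat R'_{n'}).$$
Both numbers lie in $[0,1]$, and it suffices to show that they vanish. Indeed, the case $\rho'=\rho$ then gives convergence, and the general case shows that the limits do not depend on $\rho$. Lemma 2(b) and Fatou's lemma give $R>0$.

The partial derivatives of $\Phi$ are $(\Phi/x_i)^2$. Their sum is at most $1$, because $\sum_i\Phi/x_i=1$. Thus $|\Phi(x)-\Phi(x')|\le\max_i|x_i-x_i'|$. Since also $0<\Phi\le1$, formula (9) shows that whenever $N_n=N'_{n'}\ge2$,
$$|R_n(T)-R_{n'}(T')|\le|U_n-U'_{n'}|+U_n\Big(\sum_{i=1}^{N_n}|X_i-X_i'|^a\Big)^{1/a}.\tag{10}$$

Choose a sequence of pairs $(n,n')$, both tending to infinity, along which $D(R_n,R'_{n'})\to\Delta$. By Lemma 4 and Skorokhod's representation theorem, we may assume that along this sequence $(U_n,N_n)$ and $(U'_{n'},N'_{n'})$ converge almost surely to the same pair $(U,N)$. Let $\mathcal G$ be the $\sigma$-field generated by all these pairs. Almost surely, $M_n$ and $M'_{n'}$ tend to infinity, and $N_n=N'_{n'}=N$ eventually.

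We now couple $R_n$ and $R'_{n'}$ conditionally on $\mathcal G$. If $N_n=N'_{n'}\ge2$, sample the pairs $(X_i,X_i')$ independently from an optimal coupling of $R_{M_n-1}$ and $R'_{M'_{n'}-1}$, and use (9). Otherwise use any coupling of the two conditional laws. By (10), Minkowski's inequality and the definition of $\Delta$,
$$\limsup E\big[|R_n-R'_{n'}|^a\,\big|\,\mathcal G\big]\le U^aN\Delta\qquad\text{a.s.}\tag{11}$$
These conditional expectations are at most $1$, so the reverse Fatou lemma gives
$$\Delta\le E[U^a]\,E[N]\,\Delta=\frac a{a+1}\Delta.$$
Hence $\Delta=0$.

Repeat the argument under $Q_n$ and $Q'_{n'}$, now taking $(X_1,X_1')$ from an optimal coupling of $\widehat R_{M_n-1}$ and $\widehat R'_{M'_{n'}-1}$. The right side of (11) becomes $\widehat U^a(\widehat\Delta+J\Delta)$, which equals $\widehat U^a\widehat\Delta$ because $J$ is finite and $\Delta=0$. Therefore $\widehat\Delta\le\widehat\Delta/2$, and $\widehat\Delta=0$. ∎

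## 5. The exponent

Let $C_1,C_2,\dots$ be copies of $1/R$, with these variables, $J$ and $\widehat R$ all independent. Define
$$S=C_1+\dots+C_J,\qquad\lambda_\alpha=a\,E\log(1+S\widehat R).\tag{12}$$
By Proposition 5, $\lambda_\alpha$ depends only on $\alpha$.

**Proposition 6.** *The constant $\lambda_\alpha$ is finite, and $h_n/\log n\to\lambda_\alpha$.*

*Proof.* By Lemma 1(b), with $\widehat R_{n-1}$ independent of $(J_n,B_n)$,
$$h_n-h_{n-1}=P(J_n>0)\,E\big[\log(1+B_n\widehat R_{n-1})\,\big|\,J_n>0\big].$$
Conditioned on $J_n>0$, the logarithm converges in law to $\log(1+S\widehat R)$, by Lemma 2(a) and Proposition 5. Its conditional second moment is bounded, by Lemma 2(a), Lemma 2(c) and $\widehat R_{n-1}\le1$. So its conditional mean converges to $E\log(1+S\widehat R)$, which is finite. Thus $n(h_n-h_{n-1})\to\lambda_\alpha$, and the claim follows by summation. ∎

**Proposition 7.** $\lambda_\alpha>\kappa$.

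*Proof.* We compare the marked branch's share of the current at a branch point with its share of the population.

By tightness, $(W_n,R_n(T))$ under $P_n$ converges in law along a subsequence to some pair $(W,R)$. Since $E_nW_n=1=EW$, the $W_n$ are uniformly integrable. For continuous $\varphi$ on $[0,1]$ we may therefore pass to the limit in $E\varphi(\widehat R_n)=E_n[W_n\varphi(R_n(T))]$, and we obtain
$$E\varphi(\widehat R)=E[W\varphi(R)].\tag{13}$$

Let $(W^{(i)},C_i)_{i\ge0}$ be independent copies of $(W,1/R)$, independent of $J$. Put
$$p=\frac{C_0}{C_0+\dots+C_J},\qquad w=\frac{W^{(0)}}{W^{(0)}+\dots+W^{(J)}}.$$
Let $E^*[\,\cdot\,]=E[W^{(0)}\,\cdot\,]$. This is expectation under an equivalent probability measure. By (12) and (13),
$$\lambda_\alpha=a\,E^*\log(1/p).$$

The same expression with $w$ in place of $p$ can be computed. Use Frullani's formula $\log(1+y/x)=\int_0^\infty e^{-sx}(1-e^{-sy})\,ds/s$, the generating function of $J$, and the substitution $z=s^{\alpha-1}$:
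$$a\,E^*\log(1/w)=a\int_0^\infty(-\psi'(s))\,(1-\psi(s))^{\alpha-1}\,\frac{ds}s=a\kappa\int_0^\infty\frac{dz}{(1+z)^{a+1}}=\kappa.$$

Given $J$, the indices $0,\dots,J$ are exchangeable, so
$$E^*[p/w]=E\big[p\,(W^{(0)}+\dots+W^{(J)})\big]=E\Big[\frac{W^{(0)}+\dots+W^{(J)}}{J+1}\Big]=1.$$
By Jensen's inequality, $\lambda_\alpha-\kappa=-a\,E^*\log(p/w)\ge0$, with equality only if $p=w$ almost surely. In that case
$$\frac{W^{(0)}}{C_0}=\frac{W^{(1)}+\dots+W^{(J)}}{C_1+\dots+C_J}\qquad\text{a.s.}$$
The two sides are independent, so both equal a constant $c>0$. Then $W^{(0)}=cC_0\ge c$ almost surely. This is impossible, because $W$ is not bounded below by a positive constant. ∎

## 6. Proof of the theorem

It remains to remove the size-biasing. Fix $x>0$, and let $A_n$ be the set of marked trees $(t,v)$ with $|\log\mu_n(v)+h_n|>x\sqrt{\log n}$. By Lemma 1(a), Proposition 3 and Chebyshev's inequality, $Q_n(A_n)\le K/x^2$ for $n\ge2$.

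On the event $\{W_n>1/x\}$ we have $1/Z_n<xq_n$. Hence, by (7),
$$P_n\big((T,\Omega_n)\in A_n\big)=E_n\Big[\frac1{Z_n}\sum_{v\in T_n}\mathbf 1_{A_n}(T,v)\Big]\le P_n(W_n\le1/x)+x\,Q_n(A_n).$$
The upper limit as $n\to\infty$ is at most $P(W\le1/x)+K/x$. This tends to $0$ as $x\to\infty$, because $W>0$ almost surely. This proves (3).

By Propositions 5, 6 and 7, we have $h_n\sim\lambda_\alpha\log n$, where $\lambda_\alpha\in(\frac1{\alpha-1},\infty)$ depends only on $\alpha$. So (3) implies (2). ∎

## References

1. L. Addario-Berry, N. Broutin and G. Lugosi, Effective resistance of random trees, *Ann. Appl. Probab.* 19 (2009). arXiv:0801.1909.
2. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
3. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
4. N. Curien and J.-F. Le Gall, The harmonic measure of balls in random trees, *Ann. Probab.* 45 (2017), 147–209.
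5. S. Lin, The harmonic measure of balls in critical Galton–Watson trees with infinite variance offspring distribution, *Electron. J. Probab.* 19 (2014), no. 98, 1–35.
6. S. Lin, Typical behavior of the harmonic measure in critical Galton–Watson trees, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017), 718–752.
7. S. Lin, Typical behavior of the harmonic measure in critical Galton–Watson trees with infinite variance offspring distribution, arXiv:1603.01200.
8. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
9. R. Lyons, R. Pemantle and Y. Peres, Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes, *Ann. Probab.* 23 (1995), 1125–1138.
10. R. Lyons, R. Pemantle and Y. Peres, Ergodic theory on Galton–Watson trees: speed of random walk and dimension of harmonic measure, *Ergodic Theory Dynam. Systems* 15 (1995), 593–619.
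11. U. Rösler, A limit theorem for "Quicksort", *RAIRO Inform. Théor. Appl.* 25 (1991), 85–100.
12. R. S. Slack, A branching process with mean one and possibly infinite variance, *Z. Wahrsch. Verw. Gebiete* 9 (1968), 139–145.
13. A. L. Yakymiv, Reduced branching processes, *Theory Probab. Appl.* 25 (1980), 584–588.
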